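\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
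\DeclareMathOperator{\re}{Re}

\title[Sharp entanglement for nonlocal parabolic operators]{The sharp entanglement principle for nonlocal parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much decay in time is needed in the entanglement principle for fractional powers of $\p_t-\Delta_g$. Lai, Lin and Yan proved the principle for smooth functions that decay exponentially in the past. We prove it for distributions that decay like $e^{-\omega(|t|)}$, where $\omega$ is a weight with $\int_1^\infty\omega(t)t^{-3/2}\,dt=\infty$. This condition is optimal. If the integral converges and the observation starts at a finite time, there are Schwartz counterexamples with this decay, for every metric that is Euclidean outside a compact set. If instead the observation covers the whole past, no decay is needed: the only exceptions to the principle are independent of time. We also give an application to an inverse problem with one measurement and unknown history.
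\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Much of the theory of inverse problems for fractional equations rests on uniqueness properties that have no local counterpart. The model case is the solution of the fractional Calder\'on problem in \cite{GSU20}. It relies on the \emph{unique continuation property} (UCP): for $0<s<1$, if $u\in L^2(\R^n)$ and $(-\Delta)^su$ vanish on a common nonempty open set, then $u=0$. The corresponding results for $(\p_t-\Delta)^s$ and its variable coefficient analogues are due to \cite{LLR20,BS24}.

When several fractional powers act on several different functions, one may ask whether a single linear relation on an open set can be split into its terms. This is the \emph{entanglement principle}. It was discovered on closed manifolds in \cite{FKU24}, and was extended to the Euclidean space in \cite{FL24,LL26}, to hyperbolic spaces in \cite{Lin26}, and to nonlocal parabolic operators in \cite{LLY25}. On $\R^n$ these results require decay at infinity, in space for elliptic operators and in time for parabolic ones. In this article we find the exact amount of decay that the parabolic principle requires.

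\subsection{Mathematical formulations and main results}

Let $n\ge1$ and let $g$ be a smooth complete Riemannian metric on $\R^n$, for instance a smooth uniformly elliptic one. We write
\[
A:=-\Delta_g,\qquad \cH_g:=\p_t-\Delta_g .
\]
Throughout, $\cO\subset\R^n$ is a nonempty open set, $I=(T_0,T)$ is an interval with $-\infty\le T_0<T\le\infty$, and $\cO_I:=\cO\times I$. We fix $r\ge0$ and consider functions of $t<T$ with values in the Sobolev space $H_g^{-r}$, whose norm is $\norm{u}_{-r}=\norm{(1+A)^{-r/2}u}_{L^2}$.

Let $\alpha=m+s$ with $m\in\N\cup\{0\}$ and $0<s<1$. The natural class on which $\cH_g^\alpha$ acts (see Section~\ref{sec:prel}) is the class $\cL_\alpha$ of measurable $u:(-\infty,T)\to H^{-r}_g$ such that
\begin{equation}\label{eq:class}
\int_{-\infty}^{T'}(1+|t|)^{-1-s}\norm{u(t)}_{-r}\,dt<\infty\quad\text{for every }T'<T.
\end{equation}
It contains $L^p((-\infty,T);H_g^{-r})$ for all $1\le p\le\infty$.

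Given $\{b_k\}_{k=1}^N\subset\C\setminus\{0\}$ and $\{\alpha_k\}_{k=1}^N\subset(0,\infty)\setminus\N$, we study the following question, raised in \cite{LLY25} for $I=(-T,T)$.
\begin{enumerate}[\textbf{(Q)}]
\item \emph{Suppose that $u_k\in\cL_{\alpha_k}$, $k=1,\dots,N$, satisfy
\begin{equation}\label{eq:ent}
u_1=\dots=u_N=0\quad\text{and}\quad\sum_{k=1}^Nb_k\cH_g^{\alpha_k}u_k=0\qquad\text{in }\cO_I.
\end{equation}
Must every $u_k$ vanish in $\R^n\times I$?}
\end{enumerate}
Integer powers of $\cH_g$ are local, so a positive answer requires the following condition; see \cite[Remark 1.1]{LLY25}.

\begin{assumption}\label{ass}
The exponents $\{\alpha_k\}_{k=1}^N\subset(0,\infty)\setminus\N$ satisfy $\alpha_j-\alpha_k\notin\Z$ whenever $j\ne k$.
\end{assumption}

\subsubsection{Previous work on the entanglement principle}

Under Assumption~\ref{ass}, Lai, Lin and Yan \cite[Theorem 1.2]{LLY25} answered \textbf{(Q)} affirmatively for $n\geq2$, uniformly elliptic $g$, and $u_k\in C^\infty((-\infty,T);\cS(\R^n))$ such that every derivative obeys
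\begin{equation}\label{eq:LLY}
|D^\beta_{x,t}u_k(x,t)|\le C_\beta|\varphi_\beta(x)|e^{\delta t}\quad\text{for }t\le-T,
\end{equation}
with $\delta>0$ and $\varphi_\beta\in\cS(\R^n)$. They also treated Sobolev functions that vanish for $t\le -T$ \cite[Proposition 4.1]{LLY25}. It was left open whether \eqref{eq:LLY} can be weakened or removed when $N\ge2$.

For elliptic operators that agree with $-\Delta$ outside a compact set, Lin and Liu \cite{LL26} recently found the threshold of \emph{spatial} decay in the scale $\exp(-a|x|^{1/2}/\log^p|x|)$, namely $p=1$. They characterized entanglement by a resolvent identity, and they built counterexamples from outgoing waves. We use both ideas. Their examples, viewed as functions of $(x,t)$, are constant in time. They therefore do not decide \textbf{(Q)} for any class of functions that decay as $t\to-\infty$, such as $L^2(\R^{n+1})$ or $\cS(\R^{n+1})$.

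\subsubsection{Main results}

We call $\omega:[0,\infty)\to[0,\infty)$ a \emph{weight} if it is nondecreasing and $x\mapsto\omega(e^x)$ is convex. Only the values of $\omega$ near infinity will matter.

\begin{theorem}[Entanglement principle]\label{thm:ent}
Let Assumption~\ref{ass} hold, and let $\omega$ be a weight with
\begin{equation}\label{eq:div}
\int_1^\infty\frac{\omega(t)}{t^{3/2}}\,dt=\infty.
\end{equation}
Suppose that, for $k=1,\dots,N$,
\begin{equation}\label{eq:decay}
\int_{-\infty}^{T'}e^{\omega(|t|)}\norm{u_k(t)}_{-r}\,dt<\infty\quad\text{for every }T'<T.
\end{equation}
If \eqref{eq:ent} holds, then $u_k=0$ in $\R^n\times(-\infty,T)$ for all $k$.
\end{theorem}

Taking $r=0$ and $\omega(t)=\delta t/2$ recovers both results of \cite{LLY25} quoted above. No smoothness and no rate of decay in $x$ is required. The next theorem shows that \eqref{eq:div} cannot be relaxed, even for Schwartz functions.

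\begin{theorem}[Optimality]\label{thm:counter}
Let $g$ be Euclidean outside a compact set, let $\cO$ be bounded, and let $T_0\in\R$ and $N\ge2$. Let $\{b_k\}\subset\C\setminus\{0\}$ and $\{\alpha_k\}\subset(0,\infty)\setminus\N$ be arbitrary. Suppose that $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing and
\begin{equation}\label{eq:conv}
\int_1^\infty\frac{\omega(t)}{t^{3/2}}\,dt<\infty.
\end{equation}
Then there are $u_1,\dots,u_N\in\cS(\R^{n+1})$ that satisfy \eqref{eq:ent} with $I=(T_0,\infty)$, and
\begin{equation}\label{eq:counterdecay}
|D^\beta_{x,t}u_k(x,t)|\le C_{\beta,M}(1+|x|+|t|)^{-M}e^{-\omega(|t|)}\quad\text{in }\R^{n+1}
\end{equation}
for all $\beta$ and $M$. No $u_k$ vanishes identically in $\R^n\times J$ for any nonempty open interval $J$.
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thm:counter}, and under Assumption~\ref{ass}, the entanglement principle on $(T_0,T)$ therefore holds in the class \eqref{eq:decay} if and only if \eqref{eq:div} holds. For example, the decay $\exp(-|t|^\gamma)$ suffices exactly when $\gamma\ge1/2$, and $\exp(-|t|^{1/2}/\log^p|t|)$ suffices exactly when $p\le1$. In particular, the answer to \textbf{(Q)} is negative in $\cS(\R^{n+1})$, already for $g$ Euclidean.
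\end{remark}

The functions in Theorem~\ref{thm:counter} may be observed during the whole future. The situation is entirely different when they are observed during the whole past.

\begin{theorem}[Entanglement principle without decay]\label{thm:past}
Let Assumption~\ref{ass} hold and let $I=(-\infty,T)$. If $u_k\in\cL_{\alpha_k}$, $k=1,\dots,N$, satisfy \eqref{eq:ent}, then every $u_k$ is independent of $t\in(-\infty,T)$. In particular, if $u_k\in L^p((-\infty,T);H_g^{-r})$ for some $1\le p<\infty$, then $u_k=0$ in $\R^n\times(-\infty,T)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item On time-independent functions, $\cH_g^\alpha=(-\Delta_g)^\alpha$. Thus Theorem~\ref{thm:past} reduces the problem on $(-\infty,T)$ exactly to the elliptic one. Nonzero time-independent solutions of \eqref{eq:ent} exist by \cite[Theorem 1.6]{LL26}, so the conclusion is best possible.
\item The proofs of Theorems~\ref{thm:ent} and~\ref{thm:past} apply verbatim on any connected complete Riemannian manifold.
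\item We prove optimality only for metrics that are Euclidean at infinity and for bounded $\cO$. We do not decide whether another geometry, or spatial decay beyond the Schwartz class, can compensate for the failure of \eqref{eq:div}.
\end{enumerate}
\end{remark}

When all the $u_k$ coincide, neither decay nor Assumption~\ref{ass} is needed, on any interval $I$. This gives the following application, in which nothing is prescribed about the solutions before time $T_0$. For elliptic analogues see \cite{GRSU20} and \cite[Sections 1.3--1.4]{LL26}.

\begin{theorem}[UCP and a single measurement]\label{thm:IP}
Let $P=\sum_{k=1}^Nb_k\cH_g^{\alpha_k}$, where the $\alpha_k\in(0,\infty)\setminus\N$ are distinct and $b_k\neq0$. Put $\cL=\bigcap_k\cL_{\alpha_k}$.
\begin{enumerate}[(i)]
\item If $u\in\cL$ and $u=Pu=0$ in $\cO_I$, then $u=0$ in $\R^n\times(-\infty,T)$.
\item Let $r=0$, let $\Omega\subset\R^n$ be open, and let $V_j\in C(\Omega\times I)$. Let $u_j\in\cL$ solve $(P+V_j)u_j=0$ in $\Omega\times I$, for $j=1,2$. If $u_1=u_2$ and $Pu_1=Pu_2$ in $\cO_I$, then $u_1=u_2$ for $t<T$, and
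\[
V_1=V_2\quad\text{in }\Omega\times(I\cap(t_*,\infty)),\qquad t_*:=\inf\{t:(x,t)\in\supp u_1\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Organization of the article}
Section~\ref{sec:prel} defines the operators and collects three uniqueness lemmas. In Section~\ref{sec:ent} we derive a resolvent identity and prove Theorems~\ref{thm:ent} and~\ref{thm:past}. The counterexamples are constructed in Section~\ref{sec:counter}, and Theorem~\ref{thm:IP} is proved in Section~\ref{sec:IP}.

\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces}
Since $g$ is complete, $A$ and all its powers are essentially self-adjoint on $C_c^\infty(\R^n)\subset L^2(\R^n,dV_g)$, and the wave equation $(\p_\rho^2+A)w=0$ propagates supports with unit speed in the metric $g$ \cite{Che73}. Let $H_g^r$ be the domain of $(1+A)^{r/2}$, and let $H_g^{-r}$ be its dual. Since $C_c^\infty(\R^n)$ is dense in $H^r_g$, the elements of $H_g^{-r}$ are distributions. All pairings $\ip\cdot\cdot$ are bilinear and are taken with respect to $dV_g$ or $dV_g\,dt$. By the spectral theorem, $e^{-\tau A}$ and $\cos(\rho\sqrt A)$ are contractions on $H^{\pm r}_g$, and
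\begin{equation}\label{eq:resbound}
\norm{(A+\mu)^{-1}}_{H_g^{-r}\to H_g^{-r}}\le \dist(\mu,(-\infty,0])^{-1}.
\end{equation}
Complex powers are principal powers. The Fourier transform on $\R$ is $\widehat f(\xi)=\int e^{-i\rho\xi}f(\rho)\,d\rho$.

\subsection{The nonlocal parabolic operator}
The evolution semigroup is $(e^{-\tau\cH_g}u)(t)=e^{-\tau A}u(t-\tau)$. Let $\alpha=m+s$ as above, let $u\in\cL_\alpha$, and let $\phi\in C_c^\infty(\R^n\times(-\infty,T))$. For $\tau\geq0$ put
\[
F_{u,\phi}(\tau):=\ip{e^{-\tau\cH_g}u}{\phi}=\int\ip{u(\sigma)}{e^{-\tau A}\phi(\sigma+\tau)}\,d\sigma .
\]
With $\cH_{g,*}:=-\p_t-\Delta_g$, the function $F_{u,\phi}$ is smooth on $[0,\infty)$ and
\begin{equation}\label{eq:F}
F_{u,\phi}'=-F_{u,\cH_{g,*}\phi},\qquad |F_{u,\phi}(\tau)|\le C_\phi\int_J\norm{u(t-\tau)}_{-r}\,dt,
\end{equation}
where $J\subset(-\infty,T)$ is a compact interval containing the time support of $\phi$. By \eqref{eq:class},
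\begin{equation}\label{eq:Fint}
\int_0^\infty(1+\tau)^{-1-s}|F_{u,\phi}(\tau)|\,d\tau<\infty .
\end{equation}

\begin{definition}
For $u\in\cL_\alpha$, the distribution $\cH_g^\alpha u:=\cH_g^m(\cH_g^su)$ on $\R^n\times(-\infty,T)$ is defined by
\begin{equation}\label{eq:bal}
\ip{\cH_g^su}{\phi}:=\frac1{\Gamma(-s)}\int_0^\infty\big(F_{u,\phi}(\tau)-F_{u,\phi}(0)\big)\frac{d\tau}{\tau^{1+s}}.
\end{equation}
\end{definition}

This is the weak form of Balakrishnan's formula \cite{Bal60}, which is the definition used in \cite{BS24,LLY25}. We also need the Laplace transform
\[
R_{u,\phi}(\lambda):=\int_0^\infty e^{-\lambda\tau}F_{u,\phi}(\tau)\,d\tau,\qquad\re\lambda>0,
\]
which is holomorphic and represents $\ip{(\cH_g+\lambda)^{-1}u}{\phi}$.

\subsection{Three uniqueness lemmas}
The first lemma is a classical criterion for the Stieltjes moment problem, going back to Hardy and Carleman; compare \cite[Chapter VI]{Koo88}. We include its short proof.

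\begin{lemma}\label{lem:moment}
Let $\omega$ be a weight satisfying \eqref{eq:div}, and let $\int_0^\infty e^{\omega(\tau)}|f(\tau)|\,d\tau<\infty$. Then all the moments $\int_0^\infty\tau^jf(\tau)\,d\tau$, $j=0,1,2,\dots$, converge absolutely. If they all vanish, then $f=0$ almost everywhere.
\end{lemma}

\begin{proof}
By convexity, $\omega(\tau)/\log\tau$ has a limit in $[0,\infty]$ as $\tau\to\infty$. By \eqref{eq:div} this limit is infinite, so the moments converge. Suppose that they vanish, and put $S(z)=\int_0^\infty(\tau+z^2)^{-1}f(\tau)\,d\tau$ for $\re z>0$. Expanding in a finite geometric series gives
\[
S(z)=\int_0^\infty\Big(-\frac{\tau}{z^2}\Big)^j\frac{f(\tau)}{\tau+z^2}\,d\tau,\qquad j=0,1,2,\dots.
\]
If $\re z\ge1$, then $|\tau+z^2|=|z+i\sqrt\tau|\,|z-i\sqrt\tau|\ge1$. Hence $S$ is bounded there, and $|S(z)|\le\int_0^\infty(\tau/\rho)^j|f(\tau)|\,d\tau$ with $\rho=|z|^2\geq1$.

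By convexity there is $\kappa\ge0$ such that $(\tau/\rho)^\kappa\le e^{\omega(\tau)-\omega(\rho)}$ for all $\tau>0$. Take $j=\lfloor\kappa\rfloor$. Then $(\tau/\rho)^j\le\rho\,e^{\omega(\tau)-\omega(\rho)}$ for $\tau\ge1$, and for $\tau<1$ we use the bound at $\tau=1$. We obtain $|S(z)|\le C|z|^2e^{-\omega(|z|^2)}$ for $\re z\geq1$. By \eqref{eq:div},
\[
\int_\R\frac{\log|S(1+iy)|}{1+y^2}\,dy\le C-\int_\R\frac{\omega(y^2)}{1+y^2}\,dy=-\infty .
\]
A bounded holomorphic function in a half-plane with this property is zero. Thus $S\equiv0$, and the Stieltjes inversion formula gives $f=0$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let Assumption~\ref{ass} hold, and let $h_k\in C^\infty([0,1))$ satisfy $\sum_{k=1}^N\lambda^{\alpha_k}h_k(\lambda)=0$ for $0<\lambda<1$. Then every $h_k$ vanishes to infinite order at $0$.
\end{lemma}

\begin{proof}
Otherwise, consider those $h_k$ that have a finite order of vanishing $j_k$. The numbers $\alpha_k+j_k$ are distinct, so the term with the smallest one cannot cancel as $\lambda\to0^+$.
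\end{proof}

\begin{lemma}\label{lem:ucp}
\begin{enumerate}[(i)]
\item Let $f\in H_g^{-r}$. Suppose that $e^{-\tau A}f=0$ in $\cO$ for all $\tau$ in a nonempty open subinterval of $(0,\infty)$, or that $(A+\mu)^{-1}f=0$ in $\cO$ for all $\mu>0$. Then $f=0$.
\item Let $u\in\cL_\alpha$. If $F_{u,\phi}\equiv0$ for all $\phi\in C_c^\infty(\cO_I)$, then $u=0$ in $\R^n\times(-\infty,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By analyticity in $\tau$, or by uniqueness of the Laplace transform, $e^{-\tau A}f=0$ in $\cO$ for all $\tau>0$. The function
\[
U(\cdot,y):=e^{-y\sqrt A}f=\frac y{2\sqrt\pi}\int_0^\infty e^{-y^2/4\tau}e^{-\tau A}f\,\frac{d\tau}{\tau^{3/2}}
\]
solves $(\p_y^2+\Delta_g)U=0$ in $\R^n\times(0,\infty)$ and vanishes in $\cO\times(0,\infty)$. A solution of a second order elliptic equation with smooth real coefficients on a connected open set is zero if it vanishes on a nonempty open subset \cite{Aro57}. Hence $U=0$, and letting $y\to0^+$ gives $f=0$.

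(ii) Given $\sigma_0<T$, choose $\tau_0>0$ with $\sigma_0+\tau_0\in I$. Let $\eta\in C_c^\infty(\R)$ be supported close to $\sigma_0$, and put $f=\int\eta(\sigma)u(\sigma)\,d\sigma$. For $\psi\in C_c^\infty(\cO)$ and $\tau$ close to $\tau_0$, the function $\phi(x,t)=\psi(x)\eta(t-\tau)$ belongs to $C_c^\infty(\cO_I)$, and $0=F_{u,\phi}(\tau)=\ip{e^{-\tau A}f}{\psi}$. By (i), $f=0$. Hence $u=0$ near $\sigma_0$.
\end{proof}

\section{The entanglement principle}\label{sec:ent}

\subsection{A resolvent identity}
From now on we write
\[
c_k:=b_k\sin(\pi\alpha_k)\ne0 .
\]
The following proposition is the parabolic version of the resolvent characterization of \cite[Section 1.3]{LL26}. The device of applying integer powers of the operator to produce vanishing moments was used earlier in \cite{FGKU25,FKU24,LLU22}.

\begin{proposition}\label{prop:res}
Let $\{\alpha_k\}\subset(0,\infty)\setminus\N$, and let $u_k\in\cL_{\alpha_k}$ satisfy \eqref{eq:ent}. Then
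\begin{equation}\label{eq:res}
\sum_{k=1}^Nc_k\lambda^{\alpha_k}R_{u_k,\phi}(\lambda)=0\quad\text{for all }\lambda>0\text{ and }\phi\in C_c^\infty(\cO_I).
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\cL_\alpha$ vanish in $\cO_I$, where $\alpha=m+s$. Let $\phi$ be supported in $K\times J$, where $K\subset\cO$ is compact and $J\subset I$ is a compact interval. Choose $d,\tau_0>0$ such that $J-[0,\tau_0]\subset I$ and the closed $d$-neighborhood of $K$, in the metric $g$, lies in $\cO$. As in \cite{CGT82}, we use the formula
\[
e^{-\tau A}=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-\rho^2/4\tau}\cos(\rho\sqrt A)\,d\rho .
\]
For $\rho\le d$ we have $\cos(\rho\sqrt A)\phi(t)\in C_c^\infty(\cO)$. For $\tau\le\tau_0$ and almost every $t\in J$, the distribution $u(t-\tau)$ vanishes in $\cO$. So only $\rho>d$ contributes to $F_{u,\phi}(\tau)$, and
\begin{equation}\label{eq:small}
|F_{u,\phi}(\tau)|\le Ce^{-d^2/4\tau}\quad\text{for }0<\tau\le\tau_0.
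\end{equation}
Since $\lambda\tau+d^2/4\tau\ge d\sqrt\lambda$, it follows from \eqref{eq:small} and \eqref{eq:Fint} that
\begin{equation}\label{eq:Rbound}
|R_{u,\phi}(\lambda)|\le Ce^{-d\sqrt\lambda}\ \text{ for }\lambda\ge1,\qquad\int_0^1\lambda^s|R_{u,\phi}(\lambda)|\,d\lambda<\infty.
\end{equation}

Insert $\tau^{-1-s}=\Gamma(1+s)^{-1}\int_0^\infty e^{-\lambda\tau}\lambda^s\,d\lambda$ into \eqref{eq:bal}. Since $F_{u,\phi}(0)=0$ and $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$, Fubini's theorem gives
\[
\ip{\cH_g^su}{\phi}=-\frac{\sin(\pi s)}\pi\int_0^\infty\lambda^sR_{u,\phi}(\lambda)\,d\lambda .
\]
Moreover, \eqref{eq:F} and an integration by parts show that $R_{u,\cH_{g,*}\phi}(\lambda)=-\lambda R_{u,\phi}(\lambda)$. The functions $\cH_{g,*}^j\phi$ also belong to $C_c^\infty(\cO_I)$. Therefore
\[
\ip{\cH_g^\alpha u}{\cH_{g,*}^j\phi}=(-1)^{j+1}\frac{\sin(\pi\alpha)}\pi\int_0^\infty\lambda^{\alpha+j}R_{u,\phi}(\lambda)\,d\lambda,\qquad j=0,1,2,\dots.
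\]
Apply this to each $u_k$ and sum. By \eqref{eq:ent}, all moments of the left-hand side of \eqref{eq:res} vanish. By \eqref{eq:Rbound}, Lemma~\ref{lem:moment} applies with the weight $\frac d2\sqrt\lambda$, and \eqref{eq:res} follows.
\end{proof}

\subsection{Functions that decay in the past}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Fix $\phi\in C_c^\infty(\cO_I)$, and write $F_k=F_{u_k,\phi}$ and $R_k=R_{u_k,\phi}$. Since $(t-\sigma)/2\le\max(|t|,|\sigma|)$, the estimates \eqref{eq:F} and \eqref{eq:decay} give
\[
\int_0^\infty e^{\omega(\tau/2)}|F_k(\tau)|\,d\tau\le C\int_J\int_{-\infty}^te^{\omega(|t|)+\omega(|\sigma|)}\norm{u_k(\sigma)}_{-r}\,d\sigma\,dt<\infty .
\]
The function $\omega(\cdot/2)$ is again a weight satisfying \eqref{eq:div}. By Lemma~\ref{lem:moment}, $F_k$ has moments of all orders. Hence $R_k\in C^\infty([0,\infty))$, and
\[
R_k^{(j)}(0)=(-1)^j\int_0^\infty\tau^jF_k(\tau)\,d\tau .
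\]
Proposition~\ref{prop:res} and Lemma~\ref{lem:sep} show that all these numbers are zero. Thus $F_k\equiv0$ by Lemma~\ref{lem:moment}. Since $\phi$ was arbitrary, Lemma~\ref{lem:ucp}(ii) completes the proof.
\end{proof}

\subsection{Observation during the whole past}
Without decay, $R_{u_k,\phi}$ need not be smooth at $\lambda=0$, and the preceding argument is not available. We replace it by a functional equation in two complex variables, which we reduce to one variable by averaging over dilations.

\begin{proof}[Proof of Theorem~\ref{thm:past}]
By translation in time, it suffices to assume $T>0$ and to prove that each $u_k$ is constant on $(-\infty,0)$.

\smallskip\noindent\emph{Step 1. A functional equation.} For $\re p>0$ put
\[
U_k(p):=\int_{-\infty}^0e^{pt}u_k(t)\,dt,\qquad Q_k(p):=\int_{-\infty}^0e^{t(A+p)}u_k(t)\,dt .
\]
These functions are holomorphic with values in $H_g^{-r}$. Since $(1+|t|)^{-2}\norm{u_k(t)}_{-r}$ is integrable on $(-\infty,0)$, we have
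\begin{equation}\label{eq:UQ}
\norm{U_k(p)}_{-r}+\norm{Q_k(p)}_{-r}\le C\big(1+(\re p)^{-2}\big).
\end{equation}
By dominated convergence,
\begin{equation}\label{eq:Ulim}
U_k(p)\to0\ \text{ as }p\to+\infty,\qquad p^2U_k(p)\to0\ \text{ as }p\to0^+ .
\end{equation}

Fix $\psi\in C_c^\infty(\cO)$. For $\lambda>0$ put $w_k(\lambda,t)=\int_{-\infty}^te^{-(t-\sigma)(A+\lambda)}u_k(\sigma)\,d\sigma$. Proposition~\ref{prop:res}, with $\phi(x,t)=\psi(x)\eta(t)$ and $\eta\in C_c^\infty((-\infty,0))$ arbitrary, gives
\begin{equation}\label{eq:wk}
\sum_{k=1}^Nc_k\lambda^{\alpha_k}\ip{w_k(\lambda,t)}{\psi}=0\quad\text{for almost every }t<0.
\end{equation}
Let $\mu,p>0$ and $\lambda=\mu+p$. By Fubini's theorem,
\begin{align*}
\int_{-\infty}^0e^{pt}w_k(\lambda,t)\,dt&=\int_{-\infty}^0e^{p\sigma}\Big(\int_0^{-\sigma}e^{-\tau(A+\mu)}\,d\tau\Big)u_k(\sigma)\,d\sigma\\
&=(A+\mu)^{-1}\big(U_k(p)-Q_k(\lambda)\big).
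\end{align*}
Define
\[
\Psi_k(\mu,p):=\ip{(A+\mu)^{-1}U_k(p)}{\psi},\qquad W(\mu,\lambda):=\sum_{k=1}^Nc_k\lambda^{\alpha_k}\ip{(A+\mu)^{-1}Q_k(\lambda)}{\psi}.
\]
Multiplying \eqref{eq:wk} by $e^{pt}$ and integrating over $(-\infty,0)$, we obtain
\begin{equation}\label{eq:func}
\sum_{k=1}^Nc_k(\mu+p)^{\alpha_k}\Psi_k(\mu,p)=W(\mu,\mu+p)\quad\text{for all }\mu,p>0.
\end{equation}
The functions $\Psi_k$ and $W$ are holomorphic when the first variable lies in the sector $|\arg|<\pi$ and the second lies in the sector $|\arg|<\pi/2$. By \eqref{eq:resbound} and \eqref{eq:UQ}, on products of closed subsectors they grow at most like powers of the two variables and their reciprocals. In particular,
\begin{equation}\label{eq:Psibound}
|\Psi_k(\mu,p)|\le C|\mu|^{-1}(1+|p|^{-2})\quad\text{if }|\arg\mu|\le\tfrac{3\pi}4,\ |\arg p|\le\tfrac\pi4 .
\end{equation}

\smallskip\noindent\emph{Step 2. Averaging over dilations.} Fix $y\in\R$ and put $\chi(\mu)=\mu^{iy}e^{-(\log\mu)^2}$. This function is holomorphic for $|\arg\mu|<\pi$, and it decays faster than any power at $0$ and at $\infty$, uniformly in $\arg\mu$.

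Let $\Sigma=\{|\arg z|<3\pi/2\}$, regarded as a subset of the Riemann surface of the logarithm. For $z\in\Sigma$, the angles $\vartheta$ with $|\vartheta|<\pi$ and $|\vartheta+\arg z|<\pi/2$ form a nonempty open interval. For any such $\vartheta$ define
\[
f_k(z):=\int_{e^{i\vartheta}\R_+}\mu^{\alpha_k}\Psi_k(\mu,\mu z)\chi(\mu)\frac{d\mu}\mu,\qquad h(z):=\int_{e^{i\vartheta}\R_+}W(\mu,\mu z)\chi(\mu)\frac{d\mu}\mu .
\]
By Cauchy's theorem these integrals do not depend on $\vartheta$. So $f_k$ and $h$ are holomorphic on $\Sigma$. Choosing $\vartheta=-\frac34\arg z$ and using \eqref{eq:Psibound}, we find
\begin{equation}\label{eq:fbound}
|f_k(z)|\le C(1+|z|^{-2})\quad\text{for }|\arg z|\le\pi .
\end{equation}
For $z>0$, put $p=\mu z$ in \eqref{eq:func} and integrate against $\chi(\mu)\,d\mu/\mu$ over $\R_+$. This gives
\begin{equation}\label{eq:onevar}
\sum_{k=1}^Nc_k(1+z)^{\alpha_k}f_k(z)=h(1+z).
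\end{equation}
By analytic continuation, \eqref{eq:onevar} holds for $|\arg z|<\pi$.

\smallskip\noindent\emph{Step 3. The functions $f_k$ are single valued.} Let $0<\kappa<1$, and let $z$ tend to $\kappa-1$ in \eqref{eq:onevar}, once from above and once from below. In both cases $1+z$ tends to the point $\kappa\in\Sigma$ with argument $0$. Subtracting the two limits, we get
\[
\sum_{k=1}^Nc_k\kappa^{\alpha_k}D_k(1-\kappa)=0,\qquad D_k(\rho):=f_k(\rho e^{i\pi})-f_k(\rho e^{-i\pi}).
\]
Each $D_k$ is real analytic on $(0,\infty)$, and in particular at $\rho=1$. By Lemma~\ref{lem:sep} it vanishes to infinite order there, so $D_k\equiv0$.

Hence $f_k$ defines a holomorphic function on $\C\setminus\{0\}$. By \eqref{eq:fbound} it has the form $a_0+a_1z^{-1}+a_2z^{-2}$. By \eqref{eq:Ulim}, \eqref{eq:Psibound} and dominated convergence, $f_k(z)\to0$ as $z\to+\infty$ and $z^2f_k(z)\to0$ as $z\to0^+$. Thus $a_0=a_2=0$, that is, $zf_k(z)=f_k(1)$.

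\smallskip\noindent\emph{Step 4. Conclusion.} We have shown that, for all $z>0$ and all $y\in\R$,
\[
\int_0^\infty\mu^{\alpha_k}\big(z\Psi_k(\mu,\mu z)-\Psi_k(\mu,\mu)\big)e^{-(\log\mu)^2}\mu^{iy}\,\frac{d\mu}\mu=0 .
\]
This is a Fourier transform in the variable $\log\mu$, so $z\Psi_k(\mu,\mu z)=\Psi_k(\mu,\mu)$. In other words, for each $\mu>0$ the product $p\Psi_k(\mu,p)$ does not depend on $p>0$. Since $\psi$ was arbitrary,
\[
(A+\mu)^{-1}\big(pU_k(p)-U_k(1)\big)=0\quad\text{in }\cO,\text{ for all }\mu,p>0.
\]
Lemma~\ref{lem:ucp}(i) gives $U_k(p)=U_k(1)/p$. By uniqueness of the Laplace transform, $u_k(t)=U_k(1)$ for almost every $t<0$.
\end{proof}

\section{Optimality of the decay condition}\label{sec:counter}

In this section $g$, $\cO$ and $\omega$ are as in Theorem~\ref{thm:counter}. Condition \eqref{eq:conv} is preserved when $\omega$ is replaced by $\omega(\cdot+|T_0|)$, so we may assume that $T_0=0$.

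We first construct waves on the line that travel with a speed $c\ge1$, and we superpose them over $c$. Their profile will make the frequency $\xi$ as small as $e^{-\omega(\xi^{-2})}$, and the spread of speeds will contribute a factor $e^{-\omega(\xi^2t^2)}$. The product is at most $e^{-\omega(|t|)}$. We then transfer these functions to $\R^n$ by an outgoing wave. In the elliptic setting, outgoing waves and the cancellation of the terms containing $\sin(\pi\alpha_k)$ were used in \cite{LL26}. The superposition of speeds is what produces decay in time.

\subsection{Travelling waves on the line}
We begin with a variant of Ingham's construction \cite{Ing34}.

\begin{lemma}\label{lem:ingham}
There is $a\in C_c^\infty(\R)$, supported in $[1,\infty)$, whose Laplace transform $G(z)=\int a(c)e^{-cz}\,dc$ has no zeros in $\{\re z\ge0\}$ and satisfies, for all $l,M\geq0$,
\begin{equation}\label{eq:G}
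|G^{(l)}(z)|\le C_{l,M}(1+|z|)^{-M}e^{-\re z-\omega(|z|^2)},\qquad\re z\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_1(\rho)=\omega((\rho+1)^2)+\log^2(1+\rho)$, and let $\rho_j=\inf\{\rho\ge1:\omega_1(\rho)\ge j\}$ for $j\in\N$. By \eqref{eq:conv},
\[
\sum_j\frac1{\rho_j}=\int_1^\infty\#\{j:\rho_j<\rho\}\frac{d\rho}{\rho^2}\le\int_1^\infty\frac{\omega_1(\rho)}{\rho^2}\,d\rho<\infty .
\]
Let $\ell_j=2e/\rho_j$. The convolution of the uniform probability measures on the intervals $[0,\ell_j]$ is supported in $[0,\sum_j\ell_j]$. Its Laplace transform is the entire function
\[
E(z)=\prod_{j=1}^\infty\frac{1-e^{-\ell_jz}}{\ell_jz},
\]
whose zeros are purely imaginary. For $\re z\ge0$, each factor has modulus at most $1$, and at most $1/e$ if $\rho_j\le|z|$. Hence $|E(z)|\le e^{1-\omega_1(|z|)}$ when $\re z\geq0$ and $|z|\ge1$. In particular, the measure has a density $a_0\in C_c^\infty(\R)$.

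Set $a(c)=e^{1-c}a_0(c-1)$, so that $G(z)=e^{-z}E(z+1)$. For $\re z\ge0$ and $|z|\ge2$, Cauchy's estimates on the unit disc centered at $z+1$ give $|E^{(l)}(z+1)|\le C_le^{-\omega(|z|^2)-\log^2|z|}$. This proves \eqref{eq:G}.
\end{proof}

For $\re\zeta\ge0$ put $\Phi(\zeta)=G(\zeta)G(1/\zeta)$, with $\Phi(0)=0$. This function has no other zeros in the closed half-plane, and \eqref{eq:G} gives
\begin{equation}\label{eq:Phi}
|\Phi^{(l)}(\zeta)|\le C_{l,M}\min(|\zeta|,|\zeta|^{-1})^Me^{-\omega(|\zeta|^{-2})},\qquad\re\zeta\ge0,\ \zeta\ne0.
\end{equation}
For $\alpha\ge0$, $c\in\supp a$ and $\xi,\rho,t\in\R$, define
\begin{gather*}
m_\alpha(\xi,c):=\Phi(i\xi)(i\xi)^{-\alpha}(i\xi+c)^{-\alpha},\qquad
\varphi_{\alpha,c}(\rho):=\frac1{2\pi}\int_\R e^{i\rho\xi}m_\alpha(\xi,c)\,d\xi,\\
v_\alpha(\rho,t):=\int a(c)\,\varphi_{\alpha,c}(\rho-ct)\,dc .
\end{gather*}
The Fourier transform of $v_\alpha$ in $\rho$ is
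\begin{equation}\label{eq:vhat}
\widehat v_\alpha(\xi,t)=\int a(c)\,m_\alpha(\xi,c)\,e^{-ic\xi t}\,dc .
\end{equation}

\begin{lemma}\label{lem:v}
For $\alpha\ge0$, the function $\varphi_{\alpha,c}$ belongs to $\cS(\R)$ and vanishes on $(-\infty,0]$. Consequently $v_\alpha(\rho,t)=0$ for $\rho\le0\le t$. For $\alpha>0$ and all $j,M\ge0$,
\begin{equation}\label{eq:vbound}
|\p_t^jv_\alpha(\rho,t)|\le C_{j,M}(1+|\rho|+|t|)^{-M}e^{-\omega(|t|)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $m_\alpha(\cdot,c)\in\cS(\R)$. The function $\Phi(\zeta)\zeta^{-\alpha}(\zeta+c)^{-\alpha}$ is holomorphic for $\re\zeta>0$, continuous up to the boundary, and $O((1+|\zeta|)^{-2})$. Shifting the contour to the right gives $\varphi_{\alpha,c}(\rho)=0$ for $\rho\le0$.

Let $\alpha>0$. Inserting $(i\xi+c)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty e^{-(i\xi+c)y}y^{\alpha-1}\,dy$ into \eqref{eq:vhat}, we obtain
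\[
\widehat v_\alpha(\xi,t)=\frac{\Phi(i\xi)(i\xi)^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty G(y+i\xi t)\,e^{-i\xi y}y^{\alpha-1}\,dy .
\]
Derivatives in $\xi$ and $t$ produce powers of $y$, $\xi^{\pm1}$ and $t$. Note that $1+|t|\le(1+|\xi t|)\max(1,|\xi|^{-1})$. Hence all these powers are absorbed by the decaying factors in \eqref{eq:G} and \eqref{eq:Phi}, and
\[
|\p_\xi^l\p_t^j\widehat v_\alpha(\xi,t)|\le C_{l,j,M}\min(|\xi|,|\xi|^{-1})^M(1+|t|)^{-M}e^{-\omega(\xi^{-2})-\omega(\xi^2t^2)} .
\]
Since $\max(\xi^{-2},\xi^2t^2)\ge|t|$, the last factor is at most $e^{-\omega(|t|)}$. Fourier inversion gives \eqref{eq:vbound}.
\end{proof}

\subsection{An outgoing wave}
Choose $R>0$ such that the open Euclidean ball $B_R$ contains $\cO$ and a compact set outside of which $g$ is Euclidean.

\begin{lemma}\label{lem:wave}
There are $f_+,f_-\in L^2(\R^n)$, not both zero, such that
\[
w(\rho,\cdot):=e^{-i\rho\sqrt A}f_++e^{i\rho\sqrt A}f_-,\qquad\rho\in\R,
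\]
vanishes in $B_R$ for all $\rho\ge0$ and satisfies, for all $\beta$ and $M$,
\begin{equation}\label{eq:wbound}
|D_x^\beta w(\rho,x)|\le C_{\beta,M}(1+|\rho|)^M(1+|x|)^{-M}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi:=\varphi_{0,c}$ does not depend on $c$. Put
\begin{align*}
w_0(\rho,x)&:=\int_{S^{n-1}}\varphi(x\cdot\theta-R-\rho)\,d\theta\\
&=\frac1{2\pi}\int_{\R^n}e^{ix\cdot\eta}|\eta|^{1-n}\Big(\Phi(i|\eta|)e^{-i|\eta|(R+\rho)}+\Phi(-i|\eta|)e^{i|\eta|(R+\rho)}\Big)d\eta .
\end{align*}
By the first formula, $w_0$ solves the Euclidean wave equation and vanishes in $B_R$ for $\rho\ge0$. It therefore solves $(\p_\rho^2+A)w_0=0$ for $\rho\ge0$. By the second formula and \eqref{eq:Phi}, $w_0$ is a smooth function of $\rho$ with values in $\cS(\R^n)$, and it is not constant for $\rho>0$.

Let $h_0=w_0(0,\cdot)$, $h_1=\p_\rho w_0(0,\cdot)$ and $f_\pm=\frac12(h_1\mp i\sqrt A\,h_0)$. Then
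\[
w(\rho,\cdot)=\cos(\rho\sqrt A)h_1-\sin(\rho\sqrt A)\sqrt A\,h_0
\]
is the $\rho$-derivative of the solution of $(\p_\rho^2+A)w_1=0$ with Cauchy data $(h_0,h_1)$. Hence $w=\p_\rho w_0$ for $\rho\ge0$. So $w$ is nonzero, and it vanishes in $B_R$ for $\rho\geq0$.

Since $g$ is Euclidean outside a compact set, the spaces $H_g^l$ are the usual Sobolev spaces $H^l$. Therefore
\begin{equation}\label{eq:energy}
\norm{w(\rho,\cdot)}_{H^l}\le C_l\big(\norm{h_0}_{H^{l+1}}+\norm{h_1}_{H^l}\big)\quad\text{uniformly in }\rho.
\end{equation}
By Sobolev embedding, this proves \eqref{eq:wbound} for $|x|\le C_0(1+|\rho|)$, with any fixed $C_0$. Let $C_0$ be large and $|x|>C_0(1+|\rho|)$. By finite propagation speed, $w(\rho,\cdot)$ does not change near $x$ if $h_0$ and $h_1$ are multiplied by a smooth cutoff that is $0$ on $B_{|x|/4}$ and $1$ outside $B_{|x|/2}$. The Sobolev norms of the truncated data are $O(|x|^{-M})$. Applying \eqref{eq:energy} to them proves \eqref{eq:wbound} in this region too.
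\end{proof}

\subsection{Construction of the counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For a Borel function $m(\xi,c)$ that decreases rapidly in $\xi$, uniformly for $c\in\supp a$, define
\[
\mathcal U[m](t):=\sum_\pm\int a(c)\,e^{\mp ict\sqrt A}\,m(\pm\sqrt A,c)f_\pm\,dc .
\]
This is a bounded smooth function of $t\in\R$ with values in $L^2(\R^n)$. By \eqref{eq:vhat} and the definition of $w$,
\begin{equation}\label{eq:transfer}
\mathcal U[m_\alpha](t)=\widehat v_\alpha(\sqrt A,t)f_++\widehat v_\alpha(-\sqrt A,t)f_-=\int_\R v_\alpha(\rho,t)\,w(\rho,\cdot)\,d\rho .
\end{equation}

\smallskip\noindent\emph{Support and decay.} If $t\ge0$, then $v_\alpha(\rho,t)=0$ for $\rho\le0$, while $w(\rho,\cdot)=0$ in $B_R$ for $\rho\ge0$. Hence
\begin{equation}\label{eq:vanish}
\mathcal U[m_\alpha]=0\quad\text{in }B_R\times(0,\infty),\quad\text{for every }\alpha\ge0.
\end{equation}
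For $\alpha>0$, the bounds \eqref{eq:vbound} and \eqref{eq:wbound} and the last formula in \eqref{eq:transfer} show that $\mathcal U[m_\alpha]$ satisfies \eqref{eq:counterdecay}.

\smallskip\noindent\emph{The fractional relation.} Directly from the definition,
\[
\cH_g\,\mathcal U[m]=\mathcal U[(\xi^2-ic\xi)m],\qquad e^{-\tau\cH_g}\mathcal U[m]=\mathcal U[e^{-\tau(\xi^2-ic\xi)}m].
\]
For $\re z\ge0$ we have $z^s=\Gamma(-s)^{-1}\int_0^\infty(e^{-\tau z}-1)\tau^{-1-s}\,d\tau$ and $|e^{-\tau z}-1|\le\min(2,\tau|z|)$. Hence \eqref{eq:bal} gives
\[
\cH_g^\alpha\,\mathcal U[m]=\mathcal U[(\xi^2-ic\xi)^\alpha m].
\]
Now $\xi^2-ic\xi=-(i\xi)(i\xi+c)$. For $\xi>0$, the sum $\arg(i\xi)+\arg(i\xi+c)$ lies in $(\pi/2,\pi)$, so $\arg(\xi^2-ic\xi)$ equals this sum minus $\pi$. The case $\xi<0$ follows by conjugation. Thus
\[
(\xi^2-ic\xi)^\alpha m_\alpha(\xi,c)=e^{-i\pi\alpha\sgn\xi}\,\Phi(i\xi)=\big(\cos(\pi\alpha)-i\sin(\pi\alpha)\sgn\xi\big)m_0(\xi,c).
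\]
Since $N\ge2$ and all $c_k=b_k\sin(\pi\alpha_k)$ are nonzero, there are nonzero numbers $d_1,\dots,d_N$ with $\sum_kc_kd_k=0$. Put
\[
u_k:=d_k\,\mathcal U[m_{\alpha_k}].
\]
The terms containing $\sgn\xi$ cancel, and we obtain
\[
\sum_{k=1}^Nb_k\cH_g^{\alpha_k}u_k=\Big(\sum_{k=1}^Nb_kd_k\cos(\pi\alpha_k)\Big)\mathcal U[m_0].
\]
Together with \eqref{eq:vanish}, this proves \eqref{eq:ent} with $I=(0,\infty)$.

\smallskip\noindent\emph{Nontriviality.} Suppose that $\mathcal U[m_\alpha](t)=0$ for all $t$ in a nonempty open interval $J$. By the spectral theorem, we may represent $\sqrt A$ as multiplication by a function $\xi\ge0$ on some $L^2$ space. An element of $\ker A$ is constant and square integrable, hence zero. So $\xi>0$ almost everywhere. By \eqref{eq:transfer}, at almost every point we have
\[
\widehat v_\alpha(\xi,t)f_++\widehat v_\alpha(-\xi,t)f_-=0
\]
for all rational $t\in J$. By \eqref{eq:vhat} the left-hand side is entire in $t$, so this identity holds for all real $t$. The Fourier transforms in $t$ of $\widehat v_\alpha(\xi,\cdot)$ and $\widehat v_\alpha(-\xi,\cdot)$ are supported in opposite open half-lines. Neither of them is zero, because $a\not\equiv0$ and $\Phi(\pm i\xi)\ne0$. Therefore $f_+=f_-=0$, which contradicts Lemma~\ref{lem:wave}.
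\end{proof}

\section{Unique continuation and an inverse problem}\label{sec:IP}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
(i) Proposition~\ref{prop:res} does not use Assumption~\ref{ass}. Applied with $u_1=\dots=u_N=u$, it gives
\[
\Big(\sum_{k=1}^Nc_k\lambda^{\alpha_k}\Big)R_{u,\phi}(\lambda)=0\quad\text{for }\lambda>0\text{ and }\phi\in C_c^\infty(\cO_I).
\]
Since the $\alpha_k$ are distinct, the first factor is nonzero for small $\lambda>0$. By analyticity $R_{u,\phi}\equiv0$, and so $F_{u,\phi}\equiv0$. Lemma~\ref{lem:ucp}(ii) gives $u=0$ for $t<T$.

(ii) Part (i), applied to $u_1-u_2$, shows that $u_1=u_2$ for $t<T$. Subtracting the two equations gives $(V_1-V_2)u_1=0$ in $\Omega\times I$. Suppose that $V_1\ne V_2$ at a point $(x_0,t_0)\in\Omega\times I$ with $t_0>t_*$. By continuity, $u_1=0$ in an open product neighborhood $\cO'\times I'\subset\Omega\times I$ of this point. In this neighborhood we also have $Pu_1=-V_1u_1=0$. Part (i), applied on $\cO'\times I'$, yields $u_1=0$ for $t<\sup I'$. Since $\sup I'>t_0>t_*$, this contradicts the definition of $t_*$.
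\end{proof}

\begin{thebibliography}{GRSU20}

\bibitem[Aro57]{Aro57}
N. Aronszajn.
A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.
\emph{J. Math. Pures Appl. (9)}, 36:235--249, 1957.

\bibitem[Bal60]{Bal60}
A. V. Balakrishnan.
Fractional powers of closed operators and the semigroups generated by them.
\emph{Pacific J. Math.}, 10:419--437, 1960.

\bibitem[BS24]{BS24}
A. Banerjee and S. Senapati.
The Calder\'on problem for space-time fractional parabolic operators with variable coefficients.
\emph{SIAM J. Math. Anal.}, 56(4):4759--4810, 2024.

\bibitem[CGT82]{CGT82}
J. Cheeger, M. Gromov, and M. Taylor.
Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\emph{J. Differential Geom.}, 17(1):15--53, 1982.

\bibitem[Che73]{Che73}
P. R. Chernoff.
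Essential self-adjointness of powers of generators of hyperbolic equations.
\emph{J. Funct. Anal.}, 12:401--414, 1973.

\bibitem[FGKU25]{FGKU25}
A. Feizmohammadi, T. Ghosh, K. Krupchyk, and G. Uhlmann.
Fractional anisotropic Calder\'on problem on closed Riemannian manifolds.
\emph{J. Differential Geom.}, 131(2), 2025.

\bibitem[FKU24]{FKU24}
A. Feizmohammadi, K. Krupchyk, and G. Uhlmann.
Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds.
arXiv:2407.16866, 2024.

\bibitem[FL24]{FL24}
A. Feizmohammadi and Y.-H. Lin.
Entanglement principle for the fractional Laplacian with applications to inverse problems.
arXiv:2412.13118, 2024.

\bibitem[GRSU20]{GRSU20}
T. Ghosh, A. R\"uland, M. Salo, and G. Uhlmann.
Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
\emph{J. Funct. Anal.}, 279(1):108505, 2020.

\bibitem[GSU20]{GSU20}
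T. Ghosh, M. Salo, and G. Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13(2):455--475, 2020.

\bibitem[Ing34]{Ing34}
A. E. Ingham.
A note on Fourier transforms.
\emph{J. London Math. Soc.}, 9:29--32, 1934.

\bibitem[Koo88]{Koo88}
P. Koosis.
\emph{The Logarithmic Integral I}.
Cambridge University Press, Cambridge, 1988.

\bibitem[Lin26]{Lin26}
Y.-H. Lin.
Entanglement principle for fractional Laplacian on hyperbolic spaces and applications to inverse problem.
arXiv:2603.11702, 2026.

\bibitem[LL26]{LL26}
Y.-H. Lin and H. Liu.
Sharp entanglement and decay thresholds for fractional elliptic operators.
arXiv:2611.34585, 2026.

\bibitem[LLR20]{LLR20}
R.-Y. Lai, Y.-H. Lin, and A. R\"uland.
The Calder\'on problem for a space-time fractional parabolic equation.
\emph{SIAM J. Math. Anal.}, 52(3):2655--2688, 2020.

\bibitem[LLU22]{LLU22}
C.-L. Lin, Y.-H. Lin, and G. Uhlmann.
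The Calder\'on problem for nonlocal parabolic operators.
arXiv:2209.11157, 2022.

\bibitem[LLY25]{LLY25}
R.-Y. Lai, Y.-H. Lin, and L. Yan.
Entanglement principle and fractional Calder\'on problem for nonlocal parabolic operators.
arXiv:2510.18641, 2025.

\end{thebibliography}

\end{document}
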